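\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Out}{\operatorname{Out}}

\title{The Size of Krohn-Rhodes Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:}
We prove that every monoid of transformations of $n$ points has a
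Krohn-Rhodes decomposition with $2^{O(n^2\log n)}$ states, and that
this is optimal up to the constant in the exponent. In particular,
polynomially many prime factors suffice, whereas the holonomy
decomposition may use exponentially many. We also show that
$O(|M|+\log|X|)$ factors suffice for every finite transformation
monoid $(X,M)$, which is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

By the theorem of Krohn and Rhodes~\cite{KR}, a finite transformation
monoid $(X,M)$ divides a wreath product of flip-flops and of simple
groups which divide $M$. There are two natural measures for such a
decomposition. Its \emph{length} is the number of factors. Its
\emph{size} is the number of states, where each group acts on itself.
A group $G$ acting on itself has a decomposition of size $|G|$, by a
composition series. We ask how large a decomposition has to be for a
general monoid, either in terms of the degree $n=|X|$ of a faithful
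action or in terms of the order $|M|$.

Diekert, Kufleitner and Steinberg~\cite[Corollary~4.2]{DKS} used local
divisors to obtain a length below $|M|(|M|+|X|)2^{|M|}$. The best
general bounds we know of come from the holonomy decomposition of
Zeiger and Eilenberg~\cite{Zei,Eil}, see also~\cite{EN}. In the form
given by Maler and Pnueli~\cite{MP,Mal}, it has up to $2^n$ factors,
each a permutation group with constants on at most $n$ points. The
resulting length is exponential in $n$. The size is doubly exponential,
although only singly exponentially many of the states are needed for
the simulation. This is not a weakness of the analysis: the method
follows chains of subsets of $X$, and these can be exponentially
long~\cite{FK}. For $M$ acting on itself the chains are short, and
holonomy gives a length polynomial in $|M|$. A length linear in $n$ is
known for the special class of Wheeler automata~\cite{DGMP}.

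We determine the order of magnitude in both settings. The worst-case
size of a smallest decomposition in degree $n$ is
\[
  2^{\Theta(n^2\log n)},
\]
see Theorems~\ref{thm:upper} and~\ref{thm:lower}. Hence a length of
$O(n^2\log n)$ is always possible. In particular, this many flip-flops
suffice for a counter-free automaton with $n$ states. The worst-case
length of a shortest decomposition in terms of the order is
\[
  \Theta(|M|+\log|X|),
\]
see Theorem~\ref{thm:linear} and Example~\ref{ex:cyclic}. The upper
bounds hold for the strong division of~\cite{DKS}, and the lower bounds
hold for ordinary division. We do not determine the optimal length as a
function of $n$ alone, see Remark~\ref{rem:open}.

The main idea is to pass through a long chain in few rounds. We count
the intermediate positions which a tuple of points can take on its way
through a given transformation. A product of $2n$ irreversible steps
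multiplies this number by at least $n$, while forgetting one point of
the tuple divides it by at most $n$. It follows that $2n$ rounds are
enough, if each round groups its input into blocks of $2n$ irreversible
steps. Flip-flops cannot count modulo $2n$ in general, but they can
count the steps along a chain. They can also multiply $2n$
transformations in the space needed to store three. Finally, a single
short sequence of simple groups serves all permutation groups which
occur in a round. Only this last step uses the classification of finite
simple groups.

Several ingredients are classical. Our reductions are a form of the
derived category construction~\cite{Til}, and the first two steps of a
round are the basic moves of the holonomy method. The lower bound on
the size adapts the argument for the group complexity of the full
transformation monoid, see~\cite{RT,RS}. Exponential chains have also
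been circumvented for Ramsey factorizations by Jecker~\cite{Jec} and
for factorization trees by Gimbert, Mascle and Totzke~\cite{GMT}. Those
results do not concern wreath products, and we do not use them.

\section{Preliminaries}

All monoids, sets and graphs are finite. Actions are on the right, and
$fg$ means that $f$ is applied first. Logarithms are to base $2$ unless
indicated, and all implied constants are absolute. The proof of
Proposition~\ref{prp:groups} is postponed to Section~\ref{sec:app}.

\subsection{Cascades}

We follow the conventions of~\cite{DKS}. The wreath product
$(X,M)\wr(Y,N)$ acts on $X\times Y$ by
$(x,y)(f,s)=(x\cdot yf,\,y\cdot s)$, where $f\in M^Y$ and $s\in N$.
Thus the rightmost factor is the independent one. We write
$(X,M)\prec(Y,N)$, and speak of \emph{strong division}, if there are a
surjection $\varphi\colon Y\to X$ and a homomorphism $\psi$ from a
submonoid of $N$ onto $M$ such that $\varphi(ys)=\varphi(y)\psi(s)$.
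For ordinary division, $\varphi$ need only be defined on a subset which
is invariant under that submonoid.

We use the following facts from~\cite[Section~2]{DKS}. The wreath
product is associative and monotone for $\prec$, and a direct product
strongly divides the corresponding wreath product. If $(X,M)$ is
faithful, $\varphi\colon Y\to X$ is onto, and for each $m\in M$ some
$\widehat m\in N$ satisfies $\varphi(y\widehat m)=\varphi(y)m$ for all
$y$, then $(X,M)\prec(Y,N)$. A group $G$ appearing in a division or a
wreath product stands for $(G,G)$. If $K$ is normal in $G$, then
$G\prec K\wr G/K$. Also, if $H=K/L$ with $K\le G$, then $H\prec G$: fix
representatives $t$ of the cosets $tK$ and map $tk$ to $kL$.

The \emph{flip-flop} consists of the identity and the two constants on
two points. A \emph{cascade} is a possibly empty wreath product $W$ of
flip-flops and nontrivial simple groups. We write $|W|$ for its size.
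Its length is at most $\log|W|$. Given a monoid $M$, a group is
\emph{admissible} if it divides $M$, and a cascade is admissible if all
its groups are. Adjoining the constant maps to a monoid of
transformations does not change the admissible groups, since a subgroup
which contains a constant is trivial.

\subsection{Bundles and reductions}

A \emph{bundle} $\cF$ on a directed multigraph has a nonempty set
$F_v$, the \emph{fibre}, for each vertex $v$, and a map $F_v\to F_w$,
$x\mapsto xe$, for each edge $e\colon v\to w$. An edge is \emph{idle}
if $F_v=F_w$ and it acts as the identity. A transformation monoid
$(Y,N)$ \emph{simulates} $\cF$ if there are maps
$\varphi_v\colon Y\to F_v$ and elements $\widehat e\in N$ with
\[
  \varphi_w(y\widehat e)=\varphi_v(y)e
  \qquad\text{for all } e\colon v\to w \text{ and } y\in Y.
\]
The maps $\varphi_v$ are total, but they need not be onto. For a fixed
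monoid $M$, let $\cost(\cF)$ be the least value of $\log|W|$ over the
admissible cascades $W$ which simulate $\cF$, and $\infty$ if there is
none. A bundle with idle edges only has cost $0$: choose a point in
each set which occurs as a fibre.

A \emph{reduction} of $\cF$ consists of three things. The first is a
bundle $\cA$ on the same graph, the \emph{memory}. It defines a new
graph with vertices $(v,a)$ for $a\in A_v$ and edges
$(e,a)\colon(v,a)\to(w,ae)$. We say that $(e,a)$ lies \emph{over} $e$.
The second is a bundle $\cF'$ on the new graph, the \emph{residue}. The
third is a family of \emph{comparison maps}
$\beta_{v,a}\colon F'_{v,a}\to F_v$ such that, as maps,
\begin{equation}\label{eq:comm}
  (e,a)\,\beta_{w,ae}=\beta_{v,a}\,e .
\end{equation}
The cost of the reduction is $\cost(\cA)$.

\begin{lemma}\label{lem:red}
If $W$ simulates the memory and $W'$ simulates the residue, then
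$W'\wr W$ simulates $\cF$. Hence
$\cost(\cF)\le\cost(\cA)+\cost(\cF')$.
\end{lemma}

\begin{proof}
Let the two simulations be given by $\alpha_v$ and $\varphi'_{v,a}$.
Put $\varphi_v(y',y)=\varphi'_{v,a}(y')\beta_{v,a}$, where
$a=\alpha_v(y)$. To $e\colon v\to w$ assign $(f,\widehat e)$ with
$yf=\widehat{(e,\alpha_v(y))}$. Then $\varphi_w$ maps
$(y',y)(f,\widehat e)$ to $\varphi'_{v,a}(y')(e,a)\beta_{w,ae}$, which
equals $\varphi_v(y',y)e$ by~\eqref{eq:comm}.
\end{proof}

A reduction of $\cF$ followed by a reduction of its residue is again a
reduction of $\cF$. Its memory consists of the pairs $(a,a')$, and its
comparison maps are the composites. The second memory is a residue of
the combined memory with respect to the first. So by
Lemma~\ref{lem:red} the total cost is at most the sum of the two costs.

\subsection{Registers}

\begin{lemma}\label{lem:reset}
If each edge of a bundle is idle or constant, and each fibre has at
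most $s$ elements, then $\lceil\log s\rceil$ flip-flops simulate it.
\end{lemma}

\begin{proof}
Let $k=\lceil\log s\rceil$. For each set $F$ which occurs as a fibre,
choose a surjection $\{0,1\}^k\to F$. The product of $k$ flip-flops
contains the identity and all constants.
\end{proof}

The next lemma allows us to disregard meaningless register contents,
although the maps $\varphi_v$ have to be total.

\begin{lemma}\label{lem:reg}
Let $\cA$ be a bundle with fibres
$A_v\subseteq V_1\times\dots\times V_k$, whose coordinates we call
registers. Suppose that each edge either keeps or overwrites register
$i$, where this choice and the new value depend only on the edge and on
the old values of the registers $1,\dots,i-1$. Then
$\sum_i\lceil\log|V_i|\rceil$ flip-flops simulate $\cA$.
\end{lemma}

\begin{proof}
By binary encoding we may assume that $V_i=\{0,1\}$ for all $i$. We use
induction on $k$, the case $k=0$ being clear. Take the projections of
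the sets $A_v$ to the first register as memory. An edge acts on them as
a constant or as an inclusion. An inclusion is constant if its domain
has one element, and idle if it has two. So one flip-flop simulates
this memory. The sets $\{y\mid (a,y)\in A_v\}$ form a residue which
satisfies the hypothesis with $k-1$ registers.
\end{proof}

\subsection{Groups}

Let $(X,M)$ be faithful. An \emph{$M$-map} is a map $f\colon P\to Q$
between nonempty subsets of $X$ which agrees on $P$ with some element
of $M$. It is an \emph{isomorphism} if it has an inverse which is an
$M$-map. The isomorphisms $P\to P$ form an admissible permutation group
$G_P$. An \emph{$M$-bundle} is a bundle whose fibres are subsets of $X$
and whose edges act as $M$-maps. An \emph{$M$-reduction} is a reduction
whose residue is an $M$-bundle and whose comparison maps are $M$-maps.

Write $P\sim Q$ if there are surjective $M$-maps $f\colon P\to Q$ and
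$g\colon Q\to P$. In that case every such $f$ is an isomorphism, with
inverse $g(fg)^{k-1}$, where $k$ is the order of the permutation $fg$.

\begin{lemma}\label{lem:norm}
Let $\cF$ be an $M$-bundle and let $\cP$ be a union of $\sim$-classes.
Let $R$ be a set of edges, each of which is idle or an isomorphism
between members of $\cP$. Let $Z$ be an admissible cascade with
$G_P\prec Z$ for all $P\in\cP$. Then $\cF$ has an $M$-reduction of cost
at most $2\log|Z|+1$ such that all comparison maps are isomorphisms and
all edges over $R$ are idle.
\end{lemma}

\begin{proof}
Choose a representative of each class in $\cP$. For $P\in\cP$ let $P^*$
be its representative, fix an isomorphism $c_P\colon P^*\to P$, and put
$H_P=G_{P^*}$. For $P\notin\cP$ let $P^*=P$, and let $c_P$ and $H_P$ be
trivial. The memory has fibres $A_v=H_{F_v}$. An edge $e\colon v\to w$
in $R$ acts on it as right multiplication by
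$g_e=c_{F_v}e\,c_{F_w}^{-1}$. Every other edge acts as the constant
$1$. The residue has the fibre $F_v^*$ at $(v,g)$, and the comparison
map is $g\,c_{F_v}$. Now~\eqref{eq:comm} determines the edges of the
residue, and those over $R$ are idle.

It remains to simulate $\cA$. For each group $H=H_P$ fix a map $\pi_H$
from the states of $Z$ onto $H$ and elements $\widehat g$ with
$\pi_H(z\widehat g)=\pi_H(z)g$ for $g\in H$. We reduce $\cA$, using the
states of $Z$ as memory at every vertex. An edge $e\in R$ acts on them
as $\widehat{g_e}$, and the other edges act trivially. At $(v,z)$ take
the fibre $A_v$ and the comparison map $g\mapsto g\,\pi_{A_v}(z)$. Then
the edges over $R$ are idle and all others are constant. Since
$|A_v|\le|Z|$, Lemmas~\ref{lem:red} and~\ref{lem:reset} give the bound.
\end{proof}

\begin{proposition}\label{prp:groups}
For every monoid $M$ and every $n\ge2$ there is an admissible cascade
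$Z$ of groups with $\log|Z|=O(n\log n)$ such that $G\prec Z$ for all
admissible permutation groups $G$ of degree at most $n$.
\end{proposition}

\section{A decomposition using levels}

In this section $(X,M)$ is faithful and $X=\{1,\dots,n\}$ with
$n\ge2$. The relation ``$Q=Pm$ for some $m\in M$'' orders the
$\sim$-classes. By a linear extension we obtain a function $h$ from the
nonempty subsets of $X$ to $\{0,\dots,2^n-1\}$ such that
\[
  h(Pm)\ge h(P),\qquad\text{with equality if and only if } Pm\sim P .
\]

Let $f$ be an $M$-map which is injective on a nonempty subset $S$ of
its domain. Let $I(S,f)$ be the set of $M$-maps $g\colon S\to X$ such
that $gm=f|_S$ for some $m\in M$. These are the possible positions of
the tuple $S$ on its way to $Sf$. We put
\[
  \nu(S,f)=2(n-|S|)+\bigl\lfloor\log_n|I(S,f)|\bigr\rfloor
  \qquad\text{and}\qquad
  \lev(f)=\min_S\nu(S,f),
\]
where the minimum is over all such $S$. We call $\lev(f)$ the
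\emph{level} of $f$. It does not depend on the codomain. If $S$ is a
singleton, then $|I(S,f)|\le n$. Hence $0\le\lev(f)<2n$.

\begin{lemma}\label{lem:level}
Let $f=f_1\cdots f_k$ for $M$-maps $f_i\colon P_{i-1}\to P_i$.
\begin{enumerate}
\item We have $\lev(f)\ge\lev(f_i)$ for all $i$.
\item If $|P_0f|<|P_{i-1}f_i|$, then $\lev(f)>\lev(f_i)$.
\item If $k=2n$, all $f_i$ are onto and of level at least $\lambda$,
  and $h(P_0)<\dots<h(P_k)$, then $\lev(f)>\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be injective on $S$ and put $S_i=Sf_1\cdots f_i$, so that
$S_0=S$. The set
\[
  I_i=\{(f_1\cdots f_{i-1})|_S\;g\mid g\in I(S_{i-1},f_i)\}
\]
is contained in $I(S,f)$ and has $|I(S_{i-1},f_i)|$ elements. Thus
$\nu(S,f)\ge\nu(S_{i-1},f_i)$, which proves the first assertion.

Suppose that $|S|<|P_{i-1}f_i|$. Then $f_i$ is injective on a set $S'$
obtained from $S_{i-1}$ by adding one point. Restriction maps
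$I(S',f_i)$ into $I(S_{i-1},f_i)$, and each element has at most $n$
preimages. In passing from $S'$ to $S_{i-1}$, the first summand of
$\nu$ therefore grows by $2$ and the second drops by at most $1$. Hence
\begin{equation}\label{eq:drop}
  \nu(S,f)\ge\nu(S_{i-1},f_i)\ge\nu(S',f_i)+1>\lev(f_i).
\end{equation}
This proves the second assertion, because $|S|\le|P_0f|$.

For the third assertion we show $\nu(S,f)>\lambda$. By~\eqref{eq:drop}
we may assume that $S_i=P_i$ for all $i\ge1$. Suppose that $I_i$ and
$I_j$ have a common element, where $j\ge i+2$, and let $Q$ be its
image. Then $Q=P_{j-1}m$ and $P_i=Qm'$ for some $m,m'\in M$. This gives
$h(P_{j-1})\le h(P_i)$, a contradiction. So the $n$ sets
$I_1,I_3,\dots,I_{2n-1}$ are pairwise disjoint, and
$|I(S,f)|\ge n\min_i|I(S_{i-1},f_i)|$. Hence $\nu(S,f)\ge\lambda+1$.
\end{proof}

An $M$-bundle has \emph{level at least $\lambda$} if each of its edges
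is idle or has level at least $\lambda$. The following theorem
describes one round of the decomposition.

\begin{theorem}\label{thm:round}
Every $M$-bundle of level at least $\lambda$ has an $M$-reduction of
cost $O(n\log n)$ whose residue has level at least $\lambda+1$.
\end{theorem}

\begin{proof}
We apply three reductions. In each step, $\cF$ denotes the bundle to be
reduced.

\medskip\noindent\emph{Step 1: Restricting to the last image.}
The memory at $v$ is the set of nonempty subsets of $F_v$. Idle edges
keep it, and any other edge $e\colon v\to w$ overwrites it with $F_ve$.
By Lemma~\ref{lem:reset} the cost is at most $n$. The residue has the
fibre $Q$ at $(v,Q)$, and the comparison maps are inclusions. Edges
over idle edges are idle. Any other edge is a restriction $Q\to F_ve$
of an edge $e$ of level at least $\lambda$. By Lemma~\ref{lem:level} it
has level at least $\lambda$, and it has level greater than $\lambda$
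unless it is onto.

\medskip\noindent\emph{Step 2: Removing isomorphisms.}
We apply Lemma~\ref{lem:norm}, where $\cP$ consists of all nonempty
subsets of $X$, the set $R$ consists of all edges which act as
isomorphisms, and $Z$ is given by Proposition~\ref{prp:groups}. The
cost is $O(n\log n)$. Edges over $R$ become idle. The other edges are
composed with isomorphisms on both sides. This does not lower their
level, and it affects neither surjectivity nor the values of $h$. A
surjective $M$-map which is not an isomorphism strictly increases $h$.
So each non-idle edge $e\colon v\to w$ of the residue is of one of two
kinds. It is \emph{deep} if its level exceeds $\lambda$. Otherwise we
call it \emph{falling}: it has level $\lambda$, it is onto, and
$h(F_v)<h(F_w)$.

\medskip\noindent\emph{Step 3: Forming blocks of $2n$ falling edges.}
We use the registers
\[
  r_0,\dots,r_{n-1}\in\{0,\dots,2n-1\}
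  \qquad\text{and}\qquad
  t_1,\dots,t_{3n}\in X\cup\{\bot\},
\]
in this order. The \emph{count} is $c=(r_0+\dots+r_{n-1})\bmod 2n$. In
the \emph{initial content} at a vertex $v$, all $r_i$ are $0$, we have
$t_x=x$ for $x\in F_v$, and the other $t_i$ are $\bot$. An edge
$e\colon v\to w$ acts as follows, where all right-hand sides refer to
the old values.
\begin{itemize}
\item An idle edge keeps all registers.
\item A deep edge writes the initial content at $w$.
\item For a falling edge, let $j$ be the most significant position at
  which the binary expansions of $h(F_v)$ and $h(F_w)$ differ. The edge
  sets
  \[
    r_j:=(1+r_0+\dots+r_{j-1})\bmod 2n,\qquad r_i:=0\quad(i<j),
  \]
  and keeps $r_i$ for $i>j$. If $c=2n-1$, it gives the $t_i$ their
  initial values at $w$. Otherwise it sets $t_1:=\bot$ and
  $t_{i+1}:=t_ie$ for $1\le i<3n$, where $t_ie=\bot$ if $t_i\notin F_v$.
\end{itemize}
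Let $A_v$ be the set of contents obtained by following some path which
ends in $v$, starting with the initial content at its first vertex. The
empty path is allowed. These sets form a bundle, and by
Lemma~\ref{lem:reg} its cost is at most
$n\lceil\log2n\rceil+3n\lceil\log(n+1)\rceil$.

By induction on the path, each $a\in A_v$ has two properties. First,
$r_i=0$ whenever digit $i$ of $h(F_v)$ is $0$. Indeed, along a falling
edge the digits above $j$ are unchanged, digit $j$ turns from $0$ into
$1$, and the lower registers are cleared. In particular $r_j=0$ before
the edge, so a falling edge increases the count by one modulo $2n$.
Second, $t_{c+1},\dots,t_{c+n}$ are the values at $1,\dots,n$ of an
$M$-map $f_a$ into $F_v$, with $\bot$ for points outside its domain,
and $f_a$ is a composite of the maps of $c$ falling edges. For $c=0$ it
is the identity of $F_v$. This holds because a falling edge with
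$c<2n-1$ applies $e$ to each entry and moves the table one place to the
right.

The fibre of the residue at $(v,a)$ is the domain of $f_a$, and the
comparison map is $f_a$. If $e$ is idle, or falling with $c<2n-1$, then
$f_{ae}=f_ae$, and we let $(e,a)$ be idle. In the remaining cases
$f_{ae}$ is the identity of $F_w$, and we let $(e,a)$ act as $f_ae$.
Then either $e$ is deep, or $f_ae$ is a composite of $2n$ falling
edges. By Lemma~\ref{lem:level}, its level exceeds $\lambda$ in both
cases.
\end{proof}

\section{The Krohn-Rhodes decomposition}

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that every faithful transformation monoid
$(X,M)$ with $|X|=n\ge2$ strongly divides a wreath product
\[
  (X_1,M_1)\wr\dots\wr(X_k,M_k)
  \qquad\text{with}\qquad
  |X_1|\cdots|X_k|\le2^{Cn^2\log n},
\]
where each factor is the flip-flop or $(G,G)$ for a nontrivial simple
group $G$ dividing $M$.
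\end{theorem}

\begin{proof}
We may assume that $M$ contains the constant maps. Consider the bundle
with one vertex, the fibre $X$, and one loop for each $m\in M$. It has
level at least $0$. We apply Theorem~\ref{thm:round} $2n$ times. No
$M$-map has level $2n$ or more, so the last residue has idle edges only
and its cost is $0$. By Lemma~\ref{lem:red}, an admissible cascade $W$
with $\log|W|=O(n^2\log n)$ simulates the original bundle. The image of
the map $\varphi$ is invariant under the constants. So $\varphi$ is
onto, and $(X,M)\prec W$.
\end{proof}

\begin{corollary}\label{cor:length}
The length $k$ in Theorem~\ref{thm:upper} is at most $Cn^2\log n$. In
particular, every counter-free automaton with $n$ states is a
homomorphic image of a cascade of $O(n^2\log n)$ flip-flops.
\end{corollary}

\begin{proof}
Each factor has at least two states. The transition monoid of a
counter-free automaton has no nontrivial group as a divisor.
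\end{proof}

For counter-free automata the cascade $Z$ in Step~2 is empty, so
Proposition~\ref{prp:groups} is not needed. We now show that the size
in Theorem~\ref{thm:upper} cannot be improved.

\begin{theorem}\label{thm:lower}
Let $n\ge5$. If the full transformation monoid on $n$ points divides a
cascade $W$, even in the ordinary sense, then
$\Alt_5,\dots,\Alt_n$ divide pairwise distinct factors of $W$. Hence
\[
  |W|\ge\prod_{k=5}^n\frac{k!}{2}=2^{\frac12n^2\log n-O(n^2)} .
\]
\end{theorem}

\begin{proof}
Let $M_k$ consist of $\Alt_k$ and all non-bijective maps on
$\{1,\dots,k\}$. Every non-bijective map is a product of idempotents of
rank $k-1$ by Howie's theorem~\cite{How}. For $k\ge5$ these idempotents
are conjugate under $\Alt_k$. Hence $M_k$ is generated by $\Alt_k$ and
one such idempotent $e$.

Say that $(Y,N)$ \emph{tracks} a monoid of transformations of a set $X$
if there are a nonempty $Y_0\subseteq Y$ and a map
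$\varphi\colon Y_0\to X$ such that each $m$ in the monoid has a
\emph{lift} $s\in N$, meaning that $Y_0s\subseteq Y_0$ and
$\varphi(ys)=\varphi(y)m$ for $y\in Y_0$. We show by induction on the
length that if $W$ tracks $M_k$ with $k\ge5$, then
$\Alt_5,\dots,\Alt_k$ divide distinct factors. The empty cascade does
not track $M_k$, since $M_k$ has no fixed point. So let
$W=W'\wr(Y_1,N_1)$, where $(Y_1,N_1)$ is a single factor. Let $R$ be
the monoid of all pairs $(s,m)$ such that $s$ lifts $m$, and let
$\pi\colon R\to N_1$ be the projection. Suppose that $y_1$ is the last
coordinate of a point of $Y_0$. Then $W'$ tracks, on
$\{y'\mid(y',y_1)\in Y_0\}$, every submonoid of $M_k$ whose generators
have lifts fixing $y_1$.

Assume first that $\Alt_k$ divides $N_1$. Then $N_1$ is a group. Every
idempotent of $M_k$ comes from an idempotent of $R$, which $\pi$ maps
to $1$. So $W'$ tracks a monoid containing all non-bijective maps.
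Restricting to the preimage of $\{1,\dots,k-1\}$, which is nonempty
because of the constants, we see that $W'$ tracks $M_{k-1}$. If $k=5$
we are done, and otherwise induction applies.

Now assume that $\Alt_k$ does not divide $N_1$. Let $K$ be a minimal
subsemigroup of $R$ which maps onto $\Alt_k$. As usual $K$ is a group,
say with identity $\varepsilon$. We claim that
$\pi(K)=\{\pi(\varepsilon)\}$. The kernel of $\pi|_K$ maps onto a
normal subgroup of $\Alt_k$. That subgroup is nontrivial, since
otherwise $\Alt_k$ would be a quotient of $\pi(K)$. Hence the kernel
maps onto $\Alt_k$, and it equals $K$ by minimality. This proves the
claim. Choose $r\in R$ over $e$, and let $u$ be the idempotent power of
$r\varepsilon$. Then $u$ lies over $e$ and $u\varepsilon=u$. Let $y_1$
be the last coordinate of a point in the image of $Y_0$ under $u$. It
is fixed by $\pi(u)$ and by $\pi(K)$. Thus $W'$ tracks $M_k$, and
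induction applies.
\end{proof}

\section{A linear bound in the order}

\begin{theorem}\label{thm:linear}
Every finite transformation monoid $(X,M)$, faithful or not, strongly
divides an admissible cascade $W$ with
$\log|W|\le\lceil\log|X|\rceil+O(|M|)$. In particular, the length of
$W$ obeys the same bound.
\end{theorem}

For the proof we let $M$ act on itself, and all fibres of $M$-bundles
in this section are principal left ideals. The $M$-maps between them
are essentially the arrows of the category version of the local
divisor~\cite{DKS,CS}. An $M$-map $f$ on $Ms$ is determined by $sf$,
and its image is $M(sf)$.

List the $\mathcal J$-classes $J_1,\dots,J_r$ such that
$J_j\subseteq MJ_iM$ implies $i\le j$. The \emph{type} of $Ms$ is the
index $i$ with $s\in J_i$. The type of an $M$-map is the type of its
image. The type of a composite is at least the type of each factor. We
recall two consequences of Green's theory for finite monoids,
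see~\cite[Appendix~A]{RS}. If an $M$-map, its domain and its codomain
have the same type, then it is an isomorphism. The ideals $P$ of type
$k$ form one $\sim$-class, and $|G_P|\le|J_k|$. For an interval $D$ of
types let $\|D\|=\sum_{k\in D}|J_k|$.

Let $E\subseteq D$ be nonempty intervals. An \emph{$(E,D)$-task} is an
$M$-bundle whose edges are sorted into three classes. \emph{Silent}
edges are idle. \emph{Active} edges have their type in $E$, and the
fibres at both of their ends have types in $D$. \emph{Passive} edges
are arbitrary. A \emph{solution} is an $M$-reduction with the following
properties.
\begin{itemize}
\item[(S1)] Edges over silent edges are idle. Edges over active edges
  are idle or have a type greater than $\max E$.
\item[(S2)] If $e\colon v\to w$ is passive, then $\beta_{w,ae}$ is an
  isomorphism for all $a\in A_v$.
\item[(S3)] If the type of $F_v$ is in $D$, then so is the type of each
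  $F'_{v,a}$.
\end{itemize}
By (S2) and~\eqref{eq:comm}, an edge over a passive edge $e$ has at
least the type of $e$. Let $\gamma(E,D)\in[0,\infty]$ be the least
bound on the cost within which every $(E,D)$-task can be solved.

\begin{lemma}\label{lem:task}
The following estimates hold.
\begin{enumerate}
\item $\gamma(\{k\},\{k\})\le2\log|J_k|+1$.
\item If $D$ is split into intervals $E_1<\dots<E_s$, then
  $\gamma(D,D)\le\sum_i\gamma(E_i,D)$.
\item $\gamma(E,D)\le\gamma(E,E)+3\log\|D\|+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case all active edges are isomorphisms. Apply
Lemma~\ref{lem:norm} to the ideals of type $k$, where $R$ consists of
the silent and the active edges, and $Z$ comes from a composition
series of $G_P$.

For the second estimate we solve an $(E_i,D)$-task for $i=1,\dots,s$ in
turn. Before turn $i$, each edge over an originally active edge is idle
or has type at least $\min E_i$, and its fibres have types in $D$. We
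declare such an edge silent if it is idle, and otherwise active or
passive according to whether or not its type is in $E_i$. Edges over
originally silent or passive edges retain their class. Each turn
restores the stated condition for the next one, and the composite
reduction satisfies (S1)--(S3) for $(D,D)$.

For the third estimate let $\cF$ be an $(E,D)$-task. We build the
memory in three stages. The first stage holds, at the vertex $v$,
either $\bot$ or an ideal $Q\subseteq F_v$ whose type is in $E$. Silent
edges keep it, an active edge $e\colon v\to w$ writes $F_ve$, and
passive edges write $\bot$. The cost is at most
$\lceil\log(\|E\|+1)\rceil$. Let $\cF^1$ be the residue with the fibre
$Q$ at $(v,Q)$ and $F_v$ at $(v,\bot)$, the comparison maps being
inclusions. We make $\cF^1$ an $(E,E)$-task. The edges over silent
edges are silent. An edge $(e,Q)$ is active if $e$ is active,
$Q\ne\bot$, and the type of $(e,Q)$ is in $E$. All other edges are
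passive.

The second stage is a solution of this task, with residue $\cF^2$ and
comparison maps $\beta^2_u$. Call a vertex $u$ of $\cF^2$ \emph{blank}
if the first stage holds $\bot$. If $u$ is not blank, then the type of
$F^2_u$ is in $E$ by (S3). Moreover, an edge which leaves such a vertex
and lies over an active edge of $\cF$ is idle or has a type greater
than $\max E$. This follows from (S1) if the corresponding edge of
$\cF^1$ is active. Otherwise that edge already has a type greater than
$\max E$.

The third stage takes care of the active edges which leave blank
vertices. At a blank vertex over $v$ it has a single value; the final
residue has the fibre $F_v$ there, and the comparison map to $\cF$ is
the identity. At any other vertex $u$ it holds an $M$-map
$f\colon P\to F^2_u$ such that $P$ and $f$ have types in $D$. There are
at most $\|D\|^2$ such maps. The final fibre is $P$, and the comparison
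map is $f\beta^2_u$, viewed as a map into $F_v$. Let $e'\colon u\to u'$
be an edge of $\cF^2$ over the edge $e$ of $\cF$. There are four cases.
\begin{itemize}
\item Let $e$ be passive. Then $u'$ is blank, and~\eqref{eq:comm}
  determines the final edge.
\item Let $e$ be silent, or let $e$ be active with $u$ not blank and
  $e'$ idle. We keep the value, and the final edge is idle.
\item Let $e$ be active with $u$ not blank and $e'$ not idle. We write
  the identity of $F^2_{u'}$. The final edge is $fe'$, and its type
  exceeds $\max E$.
\item Let $e\colon v\to w$ be active with $u$ blank. Since $(e,\bot)$
  is passive, $\beta^2_{u'}$ is an isomorphism onto $F_ve$. We write
  $e(\beta^2_{u'})^{-1}\colon F_v\to F^2_{u'}$, and the final edge is
  idle.
\end{itemize}
In each case~\eqref{eq:comm} holds, and so do (S1)--(S3). By
Lemma~\ref{lem:reset} the third stage costs at most
$\lceil2\log\|D\|\rceil$.
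\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Given an interval $D$, choose $k\in D$ such that the parts $E_-$ and
$E_+$ of $D$ below and above $k$ satisfy $\|E_\pm\|\le\|D\|/2$.
Omitting empty parts, Lemma~\ref{lem:task} yields
\[
  \gamma(D,D)\le\gamma(E_-,E_-)+\gamma(E_+,E_+)+O(1+\log\|D\|).
\]
Unfold this recursion, starting with $D_0=\{1,\dots,r\}$. The intervals
$D$ which occur and satisfy $2^t\le\|D\|<2^{t+1}$ are pairwise
disjoint, so there are at most $|M|/2^t$ of them. Hence
\[
  \gamma(D_0,D_0)=O\Bigl(\sum_{t\ge0}(t+2)\,|M|/2^t\Bigr)=O(|M|).
\]
Consider the one-vertex bundle of $M$ acting on itself, with all edges
active. A solution has idle edges only, since there is no type beyond
$r$. So this bundle has cost $O(|M|)$.

We apply this to the monoid $M'$ obtained from $(M,M)$ by adjoining the
constants. It has at most $2|M|$ elements. Composing the simulation
with $m'\mapsto1\cdot m'$ gives a simulation of the action of $M'$ on
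$M$. It is onto because of the constants. Thus $(M,M)\prec W_0$ for an
admissible cascade $W_0$ with $\log|W_0|=O(|M|)$. Finally, the map
$(x,m)\mapsto xm$ shows that $(X,M)\prec(X,\{1\})\times(M,M)$, and
$(X,\{1\})$ strongly divides a product of $\lceil\log|X|\rceil$
flip-flops.
\end{proof}

\begin{example}\label{ex:cyclic}
Let $M=\{1,a,\dots,a^{N-1}\}$ have $N$ elements, with $a^N=a^{N-1}$,
and let it act on any set $X$. An admissible cascade consists of
flip-flops only, say $k$ of them. If one of its elements $s$ is
iterated, then the $i$-th coordinate from the right does not change
after the first $i$ steps. So $s^k=s^{k+1}$, and a division requires
$k\ge N-1$. It also requires $2^k\ge|X|$. Hence the length in
Theorem~\ref{thm:linear} is optimal up to a constant factor, for all
values of $|M|$ and $|X|$.
\hfill$\Diamond$
\end{example}

\begin{remark}\label{rem:open}
Two questions remain open. As a function of the degree $n$ alone, the
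optimal length lies between $n-1$ and $O(n^2\log n)$, by
Example~\ref{ex:cyclic} with $X=M$ and by Corollary~\ref{cor:length}.
Theorem~\ref{thm:lower} does not close this gap, because the size there
comes from few large groups. We also do not know whether the constant
$C$ in Theorem~\ref{thm:upper} can be replaced by $\frac12+o(1)$.
\hfill$\Diamond$
\end{remark}

\section{Appendix: The groups}\label{sec:app}

We prove Proposition~\ref{prp:groups}. A primitive group of degree $d$
is a \emph{giant} if $d\ge5$ and it contains $\Alt_d$. Let $\mu(T)$ be
the least degree of a faithful permutation representation of $T$. We
use the following published results.

\begin{itemize}
\item[(G1)] A primitive group of degree $d$ which is not a giant has
  order less than $50d^{\sqrt d}$, see~\cite[Corollary~1.1]{Mar}.
\item[(G2)] A primitive group of degree $d\ge2$ has composition length
  at most $\frac83\log d-\frac43$, see~\cite[Theorem~1.3]{GPRV}.
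\item[(G3)] By the O'Nan-Scott theorem~\cite{LPS}, a primitive group
  $H$ of degree $d$ is of one of two kinds. Either
  $H=\mathbb F_r^a\rtimes H_0$ with $r$ prime, $d=r^a$ and
  $H_0\le\GL_a(r)$. Or its socle is $T^a$ for a nonabelian simple group
  $T$, the quotient $H/T^a$ embeds in the wreath product of $\Out(T)$
  with $\Sym_a$, and $d\ge\mu(T)^{a/2}$.
\item[(G4)] With finitely many exceptions, a nonabelian simple group
  $T$ is alternating or belongs to one of the finitely many series of
  Lie type. In the latter case let $\ell$ be its untwisted rank and $q$
  its field parameter. Then $\log|T|=O(\ell^2\log q)$ and
  $|\Out(T)|=O(\ell\log q)$, and $\mu(T)\ge q^\ell$ with finitely many
  exceptions. Rank $1$ occurs only for $\PSL_2(q)$. See
  \cite[Chapter~5]{KL} and~\cite[Table~4]{GMPS}.
\end{itemize}

If a simple group $T$ divides $\Sym_d$, then $\mu(T)\le d$. Indeed,
take a minimal subgroup of $\Sym_d$ which maps onto $T$. One of its
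point stabilizers is proper, and so maps to a proper subgroup of $T$ of
index at most $d$.

Call a simple group \emph{rare} if it is not cyclic, not alternating,
and not $\PSL_2(p)$ for a prime $p$. Apart from finitely many
exceptions, a rare group dividing $\Sym_d$ has $q^\ell\le d$, where
$\ell\ge2$ or $q$ is a proper prime power. There are $O(\sqrt d\log d)$
such groups, and each has order $2^{O(\log^2d)}$. Hence the product of
their orders is $2^{O(d^{2/3})}$.

\begin{lemma}\label{lem:large}
There is a constant $c$ such that in every primitive group $H$ of
degree $d$, at most $c$ composition factors, counted with multiplicity,
have an order divisible by a prime greater than $d^{2/3}$.
\end{lemma}

\begin{proof}
Call such primes and such factors \emph{large}. We may assume that $d$
is sufficiently big, and we show that there are at most two large
factors. Suppose first that the socle is $T^a$ with $T$ nonabelian. By
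(G3) and (G4), both $a$ and $|\Out(T)|$ are $O(\log d)$. So $H/T^a$ has
no large factor. If $T$ is large, then $\mu(T)>d^{2/3}$, and (G3) gives
$a\le2$.

In the affine case, $\mathbb F_r^a$ contributes a large factor only if
$a=1$. Suppose that $H_0$ has two large factors. Then there are
$N\trianglelefteq K\le H_0$ and large primes $p,p'$ such that $p$
divides $|N|$ and $p'$ divides $|K/N|$. We have $p\ne r$, since either
$a=1$ or $r\le\sqrt d$. Let $i$ be the order of $r$ modulo $p$. Then
$2a/3<i\le a$. As $p^2>d$, a Sylow $p$-subgroup of $\GL_a(r)$ has order
$p$. Choose such a subgroup $U$ inside $N$. By the Frattini argument,
$pp'$ divides the order of the normalizer of $U$ in $K$. The group $U$
is irreducible on an $i$-dimensional summand of $\mathbb F_r^a$ and
trivial on a complement. Hence its normalizer in $\GL_a(r)$ is
$\Gamma\mathrm L_1(r^i)\times\GL_{a-i}(r)$, which has order
$(r^i-1)\,i\,|\GL_{a-i}(r)|$. No large prime divides
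$i\,|\GL_{a-i}(r)|$, because $i\le\log d$ and $r^{a-i}<d^{1/3}$. So
$pp'$ divides $r^i-1<d$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:groups}]
We first construct, for $d\ge2$, an admissible cascade $Z_d$ with
$\log|Z_d|=O(d)$ such that $H\prec Z_d$ for every admissible primitive
group $H$ of degree at most $d$ which is not a giant. Let $L_1$ be a
wreath product of all admissible simple groups of the form
$\mathbb Z/p\mathbb Z$ or $\PSL_2(p)$ with a prime $p\le d$. Let $L_0$
be a wreath product of the following groups: the factors of $L_1$ with
$p\le d^{2/3}$, the admissible rare groups dividing $\Sym_d$, and the
largest admissible simple alternating group of order less than
$50d^{\sqrt d}$, if there is one. Chebyshev's estimate
$\sum_{p\le x}\log p=O(x)$ gives
\[
  \log|L_1|=O(d)\qquad\text{and}\qquad\log|L_0|=O(d^{2/3}).
\]
By (G1) and Lemma~\ref{lem:large}, every composition factor of $H$
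divides a factor of $L_0$, with at most $c$ exceptions, and these occur
in $L_1$. Let $L$ be the wreath product of $\lceil3\log d\rceil$ copies
of $L_0$. By (G2) we can take
\[
  Z_d=L\wr L_1\wr L\wr\dots\wr L_1\wr L
\]
with $c$ copies of $L_1$.

Next we construct an admissible cascade $Z'_n$ with
$\log|Z'_n|=O(n\log n)$ such that $H_1\times\dots\times H_s\prec Z'_n$
whenever the $H_j$ are admissible primitive groups of degrees $d_j\ge2$
with $\sum_jd_j\le n$. For each power of two $d$ with $2\le d<2n$, at
most $2n/d$ of the degrees satisfy $d/2<d_j\le d$. So
$\lfloor2n/d\rfloor$ copies of $Z_d$ for each such $d$ take care of the
groups which are not giants. They contribute $O(n\log n)$. If an
admissible giant of degree at most $n$ exists, let $m\le n$ be maximal
such that $\Alt_m$ is admissible. Then $\mathbb Z/2\mathbb Z$ is
admissible as well. The product of the giants among the $H_j$ is an
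extension of the product of their groups $\Alt_{d_j}$ by an elementary
abelian $2$-group of rank at most $n$. Their degrees can be packed into
bins of capacity $m$ such that all bins but one are more than half
full. Thus the product of the $\Alt_{d_j}$ embeds in a product of
$\lfloor3n/m\rfloor$ copies of $\Alt_m$. We append these copies to
$Z'_n$, and to the right of them $n$ copies of $\mathbb Z/2\mathbb Z$.
This contributes $O(n\log n)$, too.

Finally, let $G$ be an admissible permutation group of degree at most
$n$. Discard its fixed points. In each orbit choose a system of blocks
which are minimal among the blocks with at least two points; the whole
orbit is allowed as a block. The stabilizer of a block induces an
admissible primitive group on it. The kernel $K$ of the action of $G$
on the set of all chosen blocks embeds in the direct product of these
primitive groups. So $K\prec Z'_n$. The group $G/K$ is admissible and
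has degree at most $n/2$. Since $G\prec K\wr G/K$, induction shows that
\[
  Z=Z'_n\wr Z'_{\lfloor n/2\rfloor}\wr Z'_{\lfloor n/4\rfloor}\wr\cdots
\]
has the required property, where the product stops when the index falls
below $2$. Summing the geometric series gives $\log|Z|=O(n\log n)$.
\end{proof}

\end{document}
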